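\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The Chromatic Number of General Random Block Graphs and of Graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martinsson, Panagiotou, Su and Truji\'c found the asymptotic chromatic number of
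the stochastic block model with fixed parameters. They asked what happens when
the parameters vary with the number of vertices, and they conjectured a formula
for graphs sampled from a graphon. We address both problems. For the block model
we allow the number of parts, their sizes and the edge probabilities to vary,
subject to three conditions, none of which can be dropped. We prove the
conjecture for every measurable graphon bounded away from $1$, and extend it to
sparse graphs whose average degree tends to infinity arbitrarily slowly. Without
an upper bound on the graphon the conjecture is false: the normalized chromatic
number need not converge, even when all moments of $1/(1-W)$ are finite.
\end{abstract}

\maketitle

\section{Introduction \& Main Results}

\subsection*{Chromatic Number of Random Graphs}

The first order behavior of the chromatic number of the binomial random graph
$G(n,p)$ is described by one formula. Put $q=-\ln(1-p)$ and $D=nq$. If
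$D\to\infty$ and $q=o(\ln D)$, then with high probability (w.h.p.)
\begin{equation}\label{eq:gnp}
  \chi(G(n,p))=(1+o(1))\frac{D}{2\ln D}.
\end{equation}
This is due to Bollob\'as~\cite{Bol} for constant $p$, to \L uczak~\cite{Luc}
for $p\to0$, and to Isaev and Kang~\cite{IK1} for $p\to1$. When $q$ is of order
$\ln D$, color classes have bounded size and the answer takes a different form,
see~\cite{SW}. Our aim is to extend \eqref{eq:gnp}, in its whole range, to graphs
with unequal edge probabilities.

\subsection*{Stochastic Block Model}

Let $\bn=(n_1,\dots,n_k)$ consist of positive integers with sum $n$, and let
$P=(p_{ij})$ be a symmetric $k\times k$ matrix with entries in $[0,1]$. The
\emph{random block graph} $G(\bn,P)$ has parts $V_1,\dots,V_k$ of sizes
$n_1,\dots,n_k$, and each pair of vertices from $V_i$ and $V_j$ is an edge
independently with probability $p_{ij}$. We write $q_{ij}=-\ln(1-p_{ij})$.

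Martinsson, Panagiotou, Su and Truji\'c~\cite{MPST} proved that if $k$, the
proportions $n_i/n$ and all $p_{ij}\in(0,1)$ are fixed, then w.h.p.\
$\chi(G(\bn,P))=(1+o(1))\,n/(c^\star\ln n)$, with a constant $c^\star$ that we
recall below. They left open the case of varying parameters. Isaev and
Kang~\cite[Theorem~2.1]{IK1} allowed $k=n^{o(1)}$ parts, provided that the
largest and the average diagonal entry of $(q_{ij})$ are both $n^{-\sigma+o(1)}$
with $0\le\sigma\le\sigma_0<1/4$, that all $q_{ij}$ are $o(\ln n)$, and that
further technical conditions hold. They expected that $1/4$ could be replaced
by~$1$.

\subsection{Main results}

We use a notation that covers block models and graphons at once. A \emph{kernel}
on a finite measure space $(\Omega,\nu)$ is a symmetric measurable function
$Q\colon\Omega^2\to[0,\infty]$. For an integrable $f\ge0$ let
$\|f\|=\int f\,d\nu$ and $Q[f]=\iint Q(x,y)f(x)f(y)\,d\nu^2$, where
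$0\cdot\infty=0$. Following Isaev and Kang~\cite{IK1,IK2}, define
\[
  \phi(f)=\sup_{I\subseteq\Omega}\frac{Q[f\one_I]}{\|f\one_I\|}
  \qquad\text{and}\qquad
  \Phi(f)=\inf\Big\{\sum_{s=1}^t\phi(f_s): t\in\mathbb N,\ f_s\ge0,\
  \sum_{s=1}^t f_s=f\Big\},
\]
where $I$ is measurable and $0/0=0$. For a block model, $\Omega$ is
$[k]=\{1,\dots,k\}$ with the counting measure and $Q=(q_{ij})$.

The admissible types of independent sets in~\cite{MPST} are the $c$ with
$\phi(c)\le2$, and $c^\star$ is the supremum of those $\lambda$ for which
$\lambda f$ is a convex combination of admissible types. Here $f=\bn/n$ for a
block model and $f=1$ for a graphon. Such a combination shows that
$\lambda\Phi(f)\le2$. Conversely, if $f=\sum f_s$ and the numbers
$b_s>\phi(f_s)$ have sum $b$, then $2f/b$ is a convex combination of the
admissible types $2f_s/b_s$. Hence $c^\star=2/\Phi(f)$.

\begin{theorem}\label{thm:block}
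Let $k$, $\bn$ and $P$ depend arbitrarily on $n$, with all $p_{ii}<1$, and put
$D=\Phi(\bn)=2n/c^\star$. Suppose that
\[
  D\to\infty,\qquad k=D^{o(1)},\qquad\text{and}\qquad \max_i q_{ii}=o(\ln D).
\]
Then w.h.p.
\[
  \chi(G(\bn,P))=(1+o(1))\frac{D}{2\ln D}.
\]
\end{theorem}

Nothing is assumed about the relative sizes of the parts or about the
probabilities between parts, which may equal $0$ or $1$. Since
$\phi(\by)\ge y_iq_{ii}$ for every vector $\by$, we have
\begin{equation}\label{eq:D}
  \max_i n_iq_{ii}\le D\le\sum_i n_iq_{ii}.
\end{equation}
So the hypotheses can be checked on the diagonal alone. By \eqref{eq:D},
Theorem~\ref{thm:block} contains \eqref{eq:gnp}, the main theorem
of~\cite{MPST}, and \cite[Theorem~2.1]{IK1} with any $\sigma_0<1$. In
Section~\ref{sec:sharp} we show that $o(1)$ cannot be replaced by a small
constant in the second or the third hypothesis.

\subsection{Graph limits}

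Let $(\Omega,\nu)$ be a probability space and let $W\colon\Omega^2\to[0,1]$ be a
\emph{graphon}, that is, a symmetric measurable function. To generate
$\GG(n,W)$, take independent points $x_1,\dots,x_n$ with law $\nu$ and join $u$
and $v$ independently with probability $W(x_u,x_v)$. With $Q=-\ln(1-W)$,
Conjecture~1.2 of~\cite{MPST} says that if the essential infimum of $W$ lies in
$(0,1)$, then w.h.p.
\begin{equation}\label{eq:conj}
  \chi(\GG(n,W))=(\Phi(1)+o(1))\frac{n}{2\ln n}.
\end{equation}

Isaev and Kang~\cite{IK2} pointed out that $W=1$ can produce cliques of linear
size, and restated the conjecture for $0<\inf W\le\sup W<1$. They proved the
upper bound for Riemann integrable $W$. They proved equality for uniform limits
of step functions and for block-increasing graphons, and left the general lower
bound open. They also asked whether $\E\chi(\GG(n,W))\ln n/n$ always converges.
The abstract~\cite{Isa} announces, in addition, the upper bound for general
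graphons and similar results for sparse graphs.

We prove the restated conjecture as a special case of the following result.

\begin{theorem}\label{thm:graphon}
Let $Q\in L^2(\Omega^2)$ be a kernel on a probability space. Let $\rho=\rho(n)$
satisfy $d:=\rho n\to\infty$ and $\rho=o(\ln n)$, and let
$G\sim\GG(n,1-e^{-\rho Q})$.
\begin{enumerate}[(i)]
\item W.h.p.\ $\chi(G)\le(\Phi(1)+o(1))\,d/(2\ln d)$.
\item Suppose that $\Omega$ is a union of countably many measurable sets $A$,
for each of which $Q$ is essentially bounded on $A\times A$. Then w.h.p.
\[
  \chi(G)=(\Phi(1)+o(1))\frac{d}{2\ln d}.
\]
\end{enumerate}
In particular, \eqref{eq:conj} holds for every graphon whose essential supremum
is less than $1$.
\end{theorem}

The conjecture as originally stated is false, even in the absence of the
obstruction noted in~\cite{IK2}, and the convergence question has a negative
answer in general. Moreover, the exponent $2$ in Theorem~\ref{thm:graphon} is
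best possible.

\begin{theorem}\label{thm:counter}
There are graphons with essential infimum in $(0,1)$ and $0<c^\star<\infty$ of
each of the following two kinds.
\begin{enumerate}[(a)]
\item We have $1/(1-W)\in L^p$ for every $p<\infty$, but
$\chi(\GG(n,W))\ln n/n$ does not converge in probability, and its expectation
does not converge.
\item The kernel $Q=-\ln(1-W)$ lies in $L^p$ for every $p<2$ and satisfies the
condition in Theorem~\ref{thm:graphon}(ii), but the upper bound in
\eqref{eq:conj} fails.
\end{enumerate}
\end{theorem}

We do not characterize the unbounded kernels for which \eqref{eq:conj} holds.

Both upper bounds come from one statement about arbitrary edge probabilities,
Proposition~\ref{prop:cover}. We plant a coloring, bound the relative entropy of
the planted graph by a second moment, and transfer the coloring with the coupling
of Marton~\cite{Mar}. Combining a weak second moment bound with concentration
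goes back to Frieze~\cite{Fri}. For second moments of colorings and for planted
colorings, see Achlioptas and Naor~\cite{AN} and Achlioptas and
Coja-Oghlan~\cite{AC}. Our coupling controls every initial segment of the vertex
set, and this lets us treat parts of very different sizes together.

For the lower bound in Theorem~\ref{thm:graphon}, we use the Hahn--Banach theorem
to find a single vertex weight for which all independent sets are light. Weighted
independent sets were used for block models in~\cite{IK1}, and linear programming
duality for graphon tilings in~\cite{HHP}. We also borrow from Dole\v zal,
Hladk\'y and M\'ath\'e~\cite{DHM} the idea of replacing sample points by small
neighborhoods.

\section{Independent Sets}\label{sec:ind}

In this section we show how to cover almost all vertices by few independent sets,
and then that independent sets cannot be too large. We start with some notation.
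\emph{Weights} on a finite set $V$ are numbers $q_{uv}=q_{vu}\in[0,\infty)$ with
$q_{uu}=0$. The random graph $G(q)$ contains each pair $uv$ independently with
probability $1-e^{-q_{uv}}$. We write $q(T)$ for the total weight of the pairs
inside $T\subseteq V$, so $T$ is independent with probability $e^{-q(T)}$.
Regarding $q$ as a kernel for the counting measure, put
\[
  \mad_q(S)=\phi(\one_S)=\max_{T\subseteq S}\frac{2q(T)}{|T|}.
\]
By repeatedly removing a vertex of least weighted degree, we can order $S$ so
that each vertex sends weight at most $\mad_q(S)$ to its predecessors. We call
this a \emph{degeneracy order}.

Parts (a) and (c) of the first lemma are versions of facts from~\cite{IK1} and of
Hakimi's orientation theorem~\cite{Hak}, respectively.

\begin{lemma}\label{lem:basic}
Let $Q$ be a kernel.
\begin{enumerate}[(a)]
\item If $0\le g\le f$, then $Q[g]\le\phi(f)\|g\|$. Both $\phi$ and $\Phi$ are
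monotone and positively homogeneous, and $\Phi$ is subadditive.
\item We have $\phi(\one_A)\le\|Q\one_{A\times A}\|_2$ for every measurable $A$.
\item Let $Q=(q_{ij})$ be a kernel on $[k]$, and let $\by$ have positive entries
and $\phi(\by)<\infty$. There are $a_{ij}\ge0$ with $a_{ij}+a_{ji}=q_{ij}$ and
$\sum_j a_{ij}y_j\le\phi(\by)/2$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $g=hf$ with $0\le h\le1$. By monotone convergence we may assume that
$h$ takes finitely many values. Form $I$ by including each level set $\{h=t\}$
independently with probability $t$. Since $\Pr[x,y\in I]\ge h(x)h(y)$, we get
$Q[g]\le\E Q[f\one_I]\le\phi(f)\E\|f\one_I\|=\phi(f)\|g\|$. Thus $\phi$ is
monotone. So is $\Phi$, because a decomposition of $f$ can be multiplied by $h$.
The other assertions follow from the definitions.

(b) This is the Cauchy--Schwarz inequality.

(c) Put $\ell_i=\sum_j a_{ij}y_j$, and choose $a_{ij}\ge0$ with
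$a_{ij}+a_{ji}=q_{ij}$ so as to minimize $\sum_i y_i\ell_i^2$. If $\ell_i>\ell_j$
then $a_{ij}=0$, as otherwise we could move a little weight from $a_{ij}$ to
$a_{ji}$. For the set $I$ on which $\ell_i$ is largest, this gives
$\|\by\one_I\|\max_i\ell_i=\sum_{i,j\in I}a_{ij}y_iy_j=Q[\by\one_I]/2$.
\end{proof}

\subsection{Covering by independent sets}

Our second moment calculation rests on the following estimate.

\begin{lemma}\label{lem:potts}
Let $0<\gamma<1/4$ and $K\ge2$. Let $(a_{uv})$ be a nonnegative $m\times m$
matrix with zero diagonal, with entries at most $\frac14\gamma^4\ln K$, and with
row sums at most $(1-4\gamma)\ln K$. If $\tau\colon[m]\to[K]$ is uniformly
random, then
\[
  \E\exp\Big(\sum_{u,v}a_{uv}\one[\tau_u=\tau_v]\Big)\le(1+K^{-\gamma})^m.
\]
\end{lemma}

\begin{proof}
Let $R$ contain each element of $[m]$ independently with probability $\gamma$.
Call $u$ \emph{active} if $u\notin R$ and
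$\sum_{z\in R}a_{uz}\le\gamma(1-3\gamma)\ln K$. Given $u\notin R$ and $v\in R$,
this sum has mean at most $(\gamma(1-4\gamma)+\gamma^4/4)\ln K$, which is at
least $\frac12\gamma^2\ln K$ below the threshold. Its variance is at most
$\frac14\gamma^5\ln^2K$. By Chebyshev's inequality, $u$ is then active with
probability at least $1-\gamma$. Therefore
\[
  a^R_{uv}=\frac{a_{uv}\one[u\text{ is active and }v\in R]}{\gamma(1-\gamma)^2}
\]
satisfies $\E_R\,a^R_{uv}\ge a_{uv}$. By Jensen's inequality it suffices to prove
the lemma for $(a^R_{uv})$ with $R$ fixed. The row sums of this matrix are at
most $(1-3\gamma)(1-\gamma)^{-2}\ln K\le(1-\gamma)\ln K$.

Condition on the restriction of $\tau$ to $R$. The expectation now factorizes
over the active $u$. With $s_c=\sum_{v\in R,\,\tau_v=c}a^R_{uv}$, the factor of
$u$ is
\[
  1+\frac1K\sum_{c\in[K]}(e^{s_c}-1)\le1+\frac1K\exp\Big(\sum_c s_c\Big)
  \le1+K^{-\gamma}.\qedhere
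\]
\end{proof}

We come to the main tool of the paper. Its constants do not depend on the number
of vertices.

\begin{proposition}\label{prop:cover}
For every $\eps>0$ there are $\delta\in(0,1)$ and $D_0$ such that the following
holds for $D\ge D_0$. Let $q$ be weights on $[m]$, and put
$q^+_{uv}=q_{uv}\one[q_{uv}>\delta\ln D]$. Suppose that $\mad_q([m])\le D$ and
$\mad_{q^+}([m])\le\delta^2D$. Then $G\sim G(q)$ can be coupled with a random set
$X\subseteq[m]$ so that
\[
  \chi(G-X)\le(1+\eps)\frac{D}{2\ln D}
  \qquad\text{and}\qquad
  \E|X\cap[j]|\le jD^{-\delta}\quad\text{for all }j\in[m].
\]
\end{proposition}

\begin{proof}
Choose $0<\gamma<1/100$ with $(1-6\gamma)^{-1}+8\gamma<1+\eps$, put
$\delta=\gamma^4/8$, and let $D$ be large. Set
\[
  K=\Big\lceil\frac{D}{2(1-6\gamma)\ln D}\Big\rceil
  \qquad\text{and}\qquad
  K'=\Big\lceil\frac{4\gamma D}{\ln D}\Big\rceil.
\]
Then $K+K'\le(1+\eps)D/(2\ln D)$, and $\ln K/\ln D\to1$ as $D\to\infty$.

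Call a pair \emph{heavy} if $q^+_{uv}>0$. Direct each heavy pair towards its
earlier vertex in a degeneracy order for $q^+$. Every vertex then has at most
$\delta D/\ln D$ heavy out-neighbors. Lemma~\ref{lem:basic}(c) gives
$a_{uv}\in[0,\delta\ln D]$ with $a_{uv}+a_{vu}=q_{uv}-q^+_{uv}$ and
$\sum_v a_{uv}\le D/2$.

\emph{Step 1: the planted graph.} Let $\sigma\colon[m]\to[K]$ be uniformly
random. Let $B$ be the set of those $u$ which have a heavy out-neighbor of color
$\sigma_u$, or which satisfy
\[
  \sum_{v:\,\sigma_v=\sigma_u}a_{uv}>(1-4\gamma)\ln K.
\]
The first event has probability at most $2\delta$. The sum has mean at most
$(1-6\gamma)\ln D$ and variance at most $\delta\ln^2D$, and the threshold is at
least $(1-5\gamma)\ln D$. Hence
$\Pr[u\in B]\le2\delta+\delta/\gamma^2\le\gamma/2$.

Let $M(\sigma)$ be the set of pairs $uv$ with $u,v\notin B$ and
$\sigma_u=\sigma_v$. None of them is heavy. Define $G'$ by taking a copy of
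$G(q)$ independent of $\sigma$ and deleting all edges in $M(\sigma)$. Thus
$\sigma$ is a proper coloring of $G'-B$.

\emph{Step 2: coloring most of $B$.} We claim that for $u\ne v$,
\begin{equation}\label{eq:cov}
  \Pr[u,v\in B]\le\Pr[u\in B]\Pr[v\in B]+1/K.
\end{equation}
Condition on $\sigma_u=c$ and $\sigma_v=c'$, where $c\ne c'$. This does not
increase $\Pr[u\in B]$ or $\Pr[v\in B]$. The set $C$ of the other vertices of
color $c$ is a binomial random set. The event $u\in B$ is increasing in $C$,
while $\Pr[v\in B\mid C]$ is decreasing in $C$. By Harris's inequality, the two
events are negatively correlated under the conditioning. As
$\Pr[\sigma_u=\sigma_v]=1/K$, we obtain \eqref{eq:cov}.

The variable $Y_u=\sum_{v\in B}a_{uv}$ has mean at most $\gamma D/4$. By
\eqref{eq:cov}, its variance is at most
$\sum_v a_{uv}^2+D^2/(4K)\le D\ln D$. Consequently
$\Pr[Y_u>\gamma D/2]\le16\ln D/(\gamma^2D)$. The set
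$B'=\{u\in B:Y_u\le\gamma D/2\}$ satisfies
$\mad_q(B')\le\gamma D+\delta^2D\le2\gamma D$.

Given $\sigma$, the graph $G'[B']$ has the law of $G(q)[B']$. Color it greedily
with $K'$ new colors along a degeneracy order, skipping any vertex for which no
color is available. When we reach $u$, let $s_c$ be the weight from $u$ to the
vertices that have received the new color $c$. Then $\sum_c s_c\le2\gamma D$, and
the edges from $u$ to its predecessors are still unexposed. By convexity, $u$ is
skipped with probability
\[
  \prod_c(1-e^{-s_c})\le\exp\Big(-\sum_c e^{-s_c}\Big)
  \le\exp\big(-K'e^{-2\gamma D/K'}\big)\le\exp\big(-K'/\sqrt D\big).
\]
Let $X'$ consist of $B\setminus B'$ and the skipped vertices. Then
$\chi(G'-X')\le K+K'$, and $\Pr[u\in X']\le D^{-1/2}$ for every $u$.

\emph{Step 3: relative entropy.} Let $G_j$ and $G'_j$ be the subgraphs of $G$ and
$G'$ induced by $[j]$, and let $M_j(\sigma)$ be the set of pairs of $M(\sigma)$
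inside $[j]$. The law of $G'_j$ has density
\[
  L(H)=\E_\sigma\Big[\one[E(H)\cap M_j(\sigma)=\varnothing]\,
  \exp\Big(\sum_{uv\in M_j(\sigma)}q_{uv}\Big)\Big]
\]
with respect to the law of $G_j$. If $\tau$ is an independent copy of $\sigma$,
then
\[
  \E L(G_j)^2
  =\E_{\sigma,\tau}\exp\Big(\sum_{uv\in M_j(\sigma)\cap M_j(\tau)}q_{uv}\Big)
  \le\max_\sigma\E_\tau\exp\Big(\sum_{uv\in M_j(\sigma)}q_{uv}
  \one[\tau_u=\tau_v]\Big).
\]
By the definition of $B$, Lemma~\ref{lem:potts} applies to the $j\times j$ matrix
with entries $a_{uv}\one[uv\in M_j(\sigma)]$. So the right side is at most
$(1+K^{-\gamma})^j$. Jensen's inequality now bounds the relative entropy:
\begin{equation}\label{eq:kl}
  \KL(G'_j\,\|\,G_j)=\E\ln L(G'_j)\le\ln\E L(G'_j)=\ln\E L(G_j)^2\le jK^{-\gamma}.
\end{equation}

\emph{Step 4: the coupling.} Let $\xi_v$ and $\xi'_v$ be the sets of neighbors of
$v$ in $[v-1]$ in $G$ and $G'$. The $\xi_v$ are independent. For $v=1,\dots,m$ in
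turn, draw $(\xi_v,\xi'_v)$ from a maximal coupling of the law of $\xi_v$ and the
conditional law of $\xi'_v$ given $\xi'_1,\dots,\xi'_{v-1}$. This gives $G$ and
$G'$ their correct laws. Let $\kappa_v$ be the expected relative entropy of this
conditional law with respect to the law of $\xi_v$. By Pinsker's and Jensen's
inequalities, $\Pr[\xi_v\ne\xi'_v]\le\sqrt{\kappa_v/2}$. By the chain rule,
$\sum_{v\le j}\kappa_v=\KL(G'_j\,\|\,G_j)$. Hence, by \eqref{eq:kl}, the set
$X''=\{v:\xi_v\ne\xi'_v\}$ satisfies
\[
  \E|X''\cap[j]|\le\Big(j\sum_{v\le j}\kappa_v\Big)^{1/2}\le jK^{-\gamma/2}.
\]
Finally, draw $X'$ from its conditional law given $G'$, and put $X=X'\cup X''$.
We have $G-X=G'-X$ and $D^{-1/2}+K^{-\gamma/2}\le D^{-\delta}$, which finishes
the proof.
\end{proof}

The set $X$ is colored with the help of the next lemma, a weighted form of the
usual fact that small subgraphs of a random graph are sparse.

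\begin{lemma}\label{lem:clean}
Let $G$ have independent edges with probabilities $p_{uv}$. Put
$r_u=\sum_{v\ne u}p_{uv}^2$ and $r=\sum_u r_u$, and let $h\ge6$ be an integer.
With probability at least $1-6r2^{-h/2}$, every set $X$ with
$\sum_{u\in X}r_u\le(h/12)^2$ satisfies $\chi(G[X])\le2h$.
\end{lemma}

\begin{proof}
If $\chi(G[X])>2h$, then some nonempty $T\subseteq X$ induces a graph of minimum
degree at least $2h$. A balanced orientation of this graph assigns $h$ incident
edges to each vertex of $T$, with no edge assigned twice.

Fix $T$ with $|T|=s$ and $\sum_{u\in T}r_u\le(h/12)^2$, and put
$\lambda_u=\sqrt{sr_u}$. By Cauchy--Schwarz, $\sum_{v\in T}p_{uv}\le\lambda_u$
and $\sum_{u\in T}\lambda_u\le sh/12$. So $T'=\{u\in T:\lambda_u\le h/6\}$ has at
least $s/2$ elements. A union bound over the edges assigned to the vertices of
$T'$ shows that $T$ has the above property with probability at most
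\[
  \prod_{u\in T'}\frac{\lambda_u^h}{h!}
  \le\prod_{u\in T'}2^{-h}\Big(\frac{6\lambda_u}{h}\Big)^h
  \le2^{-hs/2}\prod_{u\in T}\Big(\frac{6\lambda_u}{h}\Big)^2
  \le2^{-hs/2}s^s\prod_{u\in T}r_u.
\]
The sum over all such $T$ of size $s$ is at most
$2^{-hs/2}s^sr^s/s!\le(er2^{-h/2})^s$. We may assume that $er2^{-h/2}\le1/2$,
since otherwise the lemma is trivial. Summing over $s\ge1$ gives the result.
\end{proof}

\subsection{Independent sets are not too large}

The \emph{type} of a vertex set $S$ in a block graph is the vector
$(|S\cap V_i|)_{i\in[k]}$. We call a type $\bz$ \emph{thick} if each $z_i$ is
either $0$ or at least $n_i/D$.

\begin{lemma}\label{lem:thick}
In the setting of Theorem~\ref{thm:block}, fix $\eps>0$. W.h.p.\ every
independent set of thick type $\bz$ satisfies $\phi(\bz)\le(2+\eps)\ln D$.
\end{lemma}

\begin{proof}
If this fails, then by keeping only suitable parts we find an independent set of
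a thick type $\bz\ne0$ with $Q[\bz]>(2+\eps)\|\bz\|\ln D$. For large $n$, the
expected number of independent sets of such a type is at most
\[
  (eD)^{\|\bz\|}\exp\Big(-\frac12Q[\bz]+\frac12\sum_i q_{ii}z_i\Big)
  \le D^{-\eps\|\bz\|/3}.
\]
The sum of this bound over all nonzero $\bz\in\mathbb N_0^k$ is
$(1-D^{-\eps/3})^{-k}-1=o(1)$.
\end{proof}

For a measurable kernel there is no finite list of types to sum over, and we use
duality instead. We write $Q_{uv}=Q(x_u,x_v)$ for $u\ne v$, and $\mad_Q$ refers
to these weights. Note that the assumptions of Theorem~\ref{thm:graphon} imply
$\rho=o(\ln d)$.

\begin{lemma}\label{lem:dual}
In the setting of Theorem~\ref{thm:graphon}(ii), fix $\eps>0$. There is a bounded
measurable $w\colon\Omega\to\mathbb R$ with $\int w\,d\nu\ge\Phi(1)-\eps$ such
that w.h.p.\ every independent set $S$ of $G$ satisfies
\[
  \rho\sum_{u\in S}w(x_u)\le(2+\eps)\ln d.
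\]
\end{lemma}

\begin{proof}
We may assume that the sets $A_1,A_2,\dots$ in the hypothesis are disjoint. By
Lemma~\ref{lem:basic}(b), there is $J$ such that $\Omega'=A_1\cup\dots\cup A_J$
satisfies $\phi(\one_{\Omega\setminus\Omega'})\le\eps$. Thus
$\Phi(\one_{\Omega'})\ge\Phi(1)-\eps$. Let $M$ be an essential upper bound for
$Q$ on all $A_i\times A_i$ with $i\le J$.

By Lemma~\ref{lem:basic}(a), the map $f\mapsto\Phi(|f|)$ is a seminorm on
$L^1(\Omega')$. Splitting $|f|$ along $A_1,\dots,A_J$ shows that it is at most
$M\|f\|_1$. By the Hahn--Banach theorem, some linear functional is dominated by
this seminorm and agrees with it at $\one_{\Omega'}$. It is represented by a
function $w$ with $|w|\le M$, which we extend by zero outside $\Omega'$. So
$\int w\,d\nu\ge\Phi(1)-\eps$, and
\begin{equation}\label{eq:feasible}
  \int wf\,d\nu\le\phi(f)\qquad
  \text{for all integrable }f\ge0\text{ supported in }\Omega'.
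\end{equation}

We claim that almost surely
\begin{equation}\label{eq:discrete}
  \sum_{u\in S}w(x_u)\le\mad_Q(S)+M+1\qquad\text{for all }S\subseteq[n].
\end{equation}
Choose a countably generated $\sigma$-algebra $\mathcal F$ containing
$A_1,\dots,A_J$ such that $w$ is $\mathcal F$-measurable and $Q$ is
$\mathcal F\otimes\mathcal F$-measurable. Let $\mathcal P_1,\mathcal P_2,\dots$
be successively finer finite partitions which generate $\mathcal F$ and refine
$\{A_1,\dots,A_J,\Omega\setminus\Omega'\}$. Let $C_u$ be the cell of
$\mathcal P_\ell$ containing $x_u$; almost surely it has positive measure. Apply
the martingale convergence theorem to $w$, and to $|Q-t|$ for all rational $t$.
It shows that almost surely, as $\ell\to\infty$,
\begin{itemize}
\item the average of $w$ over $C_u$ tends to $w(x_u)$ for all $u$, and
\item the sum $\eta_\ell$, over all $u\ne v$, of the averages of $|Q-Q_{uv}|$
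over $C_u\times C_v$ tends to $0$.
\end{itemize}

Fix such an outcome and a set $S$. We may assume that $x_u\in\Omega'$ for all
$u\in S$. Put $b=\mad_Q(S)+M$ and $f=\sum_{u\in S}\one_{C_u}/\nu(C_u)$. For a
measurable $I$, let $z_u=\nu(I\cap C_u)/\nu(C_u)$. Applying
Lemma~\ref{lem:basic}(a) to the weights $Q_{uv}$ on $S$, we get
\begin{equation}\label{eq:almost}
  Q[f\one_I]\le\sum_{\substack{u,v\in S\\u\ne v}}Q_{uv}z_uz_v+\eta_\ell
  +M\sum_{u\in S}z_u^2\le b\|f\one_I\|+\eta_\ell.
\end{equation}
Take a maximal family of disjoint sets $I$ with $Q[f\one_I]>(b+1)\|f\one_I\|$.
Each has positive measure, so the family is countable. Its union $Z$ satisfies
$Q[f\one_Z]\ge(b+1)\|f\one_Z\|$, and \eqref{eq:almost} gives
$\|f\one_Z\|\le\eta_\ell$. By maximality,
$\phi(f\one_{\Omega\setminus Z})\le b+1$. Now \eqref{eq:feasible} yields
$\int wf\,d\nu\le b+1+M\eta_\ell$. Letting $\ell\to\infty$ proves
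\eqref{eq:discrete}.

It remains to bring in the edges. Call $T\subseteq[n]$ \emph{dense} if
$\rho Q(T)\ge(1+\eps/4)|T|\ln d$. Given the points, the expected number of dense
independent sets of size at least $n/d$ is at most
$\sum_{s\ge1}(ed)^sd^{-(1+\eps/4)s}=o(1)$. Assume that there are none. Let $S$ be
independent, and let $T$ be a maximal dense subset of $S$, possibly empty. Then
$|T|<n/d=1/\rho$. A union of disjoint dense sets is dense, so
$\rho\mad_Q(S\setminus T)\le(2+\eps/2)\ln d$. By \eqref{eq:discrete},
\[
  \rho\sum_{u\in S}w(x_u)\le(2+\eps/2)\ln d+\rho(M+1)+M,
\]
and the last two terms are $o(\ln d)$.
\end{proof}

\section{Chromatic Number}\label{sec:chi}

We now prove Theorems~\ref{thm:block} and~\ref{thm:graphon}.

\subsection{Upper bound}

In both models we split the vertices according to a nearly optimal decomposition
in the definition of $\Phi$, and apply Proposition~\ref{prop:cover} to each
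piece. For block graphs we first arrange that no piece contains a pair of very
large weight. Put $q^*=\max_i q_{ii}$.

\begin{lemma}\label{lem:types}
For every $0<\eps<1/10$ there is $C=C(\eps)$ such that the following holds
whenever $0<q^*<\infty$. There are vectors $\by^1,\dots,\by^{k+1}\ge0$ with sum
$\bn$ such that $\sum_s\phi(\by^s)\le(1+10\eps)\Phi(\bn)$, and such that
$q_{ij}\le Cq^*$ whenever $y^s_iy^s_j>0$ for some $s$.
\end{lemma}

\begin{proof}
Scale $Q$ so that $q^*=1$. Put $L=\lceil\eps^{-2}\rceil$ and $C=4\eps^{-4L}$.
Call a vector \emph{good} if $q_{ij}\le C$ for all $i,j$ in its support. We claim
that every $\by\ge0$ with $\phi(\by)<\infty$ is a finite sum of good vectors
whose values of $\phi$ add up to at most $\frac{1+3\eps}{1-3\eps}\phi(\by)$.

If $\phi(\by)=0$, then $\by$ is good. Otherwise, restrict to the support of $\by$
and scale it so that $\phi(\by)=2$. Take $a_{ij}$ from Lemma~\ref{lem:basic}(c),
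so that $\sum_j a_{ij}y_j\le1$. Choose $h$ uniformly from
$\{\eps^4,\eps^8,\dots,\eps^{4L}\}$. Given $h$, define independent variables
$z'_j$ as follows. If $y_j\ge h$, let $z'_j=y_j$. If $y_j<h$, let $z'_j=h$ with
probability $y_j/h$ and $z'_j=0$ otherwise. Let $\mathcal E_i$ be the event that
\[
  \sum_{j\ne i}a_{ij}z'_j\le\sum_{j\ne i}a_{ij}y_j+2\eps.
\]
To estimate its probability, split the terms into three groups.
\begin{itemize}
\item Given $h$, the terms with $a_{ij}h\le\eps^3$ have total variance at most
$\sum_j a_{ij}^2hy_j\le\eps^3$, summed over these $j$. Their sum exceeds its mean
by more than $\eps$ with probability at most $\eps$.
\item Each $j$ satisfies $\eps^3<a_{ij}h\le1/\eps$ for at most one value of $h$.
These terms therefore have expected sum at most $1/L\le\eps^2$, and their sum
exceeds $\eps$ with probability at most $\eps$.
\item If $a_{ij}h>1/\eps$, then
$\Pr[z'_j>0\mid h]\le y_j/h\le\eps a_{ij}y_j$. So these terms all vanish with
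probability at least $1-\eps$.
\end{itemize}
Thus $\Pr[\mathcal E_i]\ge1-3\eps$. Put $z_i=z'_i\one[\mathcal E_i]$. Given $h$,
the event $\mathcal E_i$ is independent of $z'_i$, whence
$\E\bz\ge(1-3\eps)\by$.

If $z_i>0$, then $\sum_j a_{ij}z_j\le1+3\eps$, because
$a_{ii}z_i\le a_{ii}y_i+h$. It follows that $\phi(\bz)\le2(1+3\eps)$. Since the
nonzero entries of $\bz$ are at least $h$, it also follows that $\bz$ is good.
Now $\E\bz/(1-3\eps)$ dominates $\by$ and is a finite sum of good vectors whose
values of $\phi$ add up to at most $2(1+3\eps)/(1-3\eps)$. Decreasing coordinates
proves the claim.

Apply the claim to each term of a nearly optimal decomposition of $\bn$. We get
good vectors $\by^s$ with sum $\bn$ and
$\sum_s\phi(\by^s)\le(1+10\eps)\Phi(\bn)$. By Carath\'eodory's theorem for cones,
the sum of the points $(\by^s,\phi(\by^s))\in\mathbb R^{k+1}$ is a nonnegative
combination of $k+1$ of them. Homogeneity of $\phi$ completes the proof.
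\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:block}]
Fix $0<\eps<1/10$. Take $\delta$ from Proposition~\ref{prop:cover} and
$\by^1,\dots,\by^{k+1}$ from Lemma~\ref{lem:types}. Choose disjoint vertex sets
$U_s$ with $|U_s\cap V_i|=\lfloor y^s_i\rfloor$. At most $k(k+1)$ vertices are
left over, and they receive individual colors.

Put $D_s=\phi(\by^s)+\eps D/(k+1)$. Then $D_s=D^{1+o(1)}$ and
$\sum_s D_s\le(1+11\eps)D$. The graph induced by $U_s$ has the form $G(q)$, with
$\mad_q(U_s)\le\phi(\by^s)$ by Lemma~\ref{lem:basic}(a). All its weights are at
most $Cq^*=o(\ln D_s)$, so $q^+=0$ for large $n$.

List the vertices of $U_s$ part by part, in increasing order of $n_i$. Then
$U_s\cap V_i$ lies among the first $kn_i$ vertices. Proposition~\ref{prop:cover},
applied with $D_s$, gives a set $X_s\subseteq U_s$ with
$\E|X_s\cap V_i|\le kn_iD_s^{-\delta}$. For $X=\bigcup_s X_s$, we can color
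$\bigcup_s U_s\setminus X$ with at most
\[
  (1+\eps)(1+11\eps+o(1))\frac{D}{2\ln D}
\]
colors.

Since $k=D^{o(1)}$, Markov's inequality and a union bound show that w.h.p.\
$|X\cap V_i|\le n_iD^{-\delta/2}$ for all $i$. By \eqref{eq:D} we have
$p_{ii}\le D/n_i$. So in the graph induced by $V_i$, the quantities of
Lemma~\ref{lem:clean} satisfy $r_u\le D^2/n_i$ and $r\le D^2$. Apply that lemma
with $h=\lceil12D^{1-\delta/4}\rceil$ to every part. W.h.p.\ the set $X$ needs at
most $2hk=o(D/\ln D)$ further colors. As $\eps$ was arbitrary, the bound follows.
\end{proof}

For kernels we need a sampling lemma. We use the law of large numbers for
$U$-statistics: if $F$ is integrable, then $n^{-2}\sum_{u\ne v}F(x_u,x_v)$ tends
to $\iint F\,d\nu^2$ in probability.

\begin{lemma}\label{lem:sample}
Let $Q\in L^2$, let $0\le f\le1$, and fix $\eta>0$. Given the points, let $U$
contain each $u\in[n]$ independently with probability $f(x_u)$. Then w.h.p.\
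$\mad_Q(U)\le(\phi(f)+\eta)n$.
\end{lemma}

\begin{proof}
Choose $M>0$ with $\iint Q^2\one[Q>M]\,d\nu^2<\eta^2/2$, and put
$\beta=\eta/(2M)$. W.h.p.\ every $T$ with $|T|\le\beta n$ satisfies
\[
  \sum_{u\ne v\in T}Q_{uv}^2\le M^2\beta^2n^2+\eta^2n^2/2\le\eta^2n^2,
\]
and hence $2Q(T)\le\eta n|T|$ by Lemma~\ref{lem:basic}(b).

For larger sets, let $d\mu=f\,d\nu$. Choose a finite partition $(\Omega_i)$ of
$\Omega$ such that the step kernel $\bar Q$, obtained by averaging $Q$ over the
sets $\Omega_i\times\Omega_j$ with respect to $\mu^2$, satisfies
$\iint|Q-\bar Q|\,d\mu^2<\eta\beta/2$. For the matrix of these averages, the
vector $(\mu(\Omega_i))_i$ has $\phi$-value at most $\phi(f)$. W.h.p.\ $U$ has
$(1+o(1))\mu(\Omega_i)n$ points in each $\Omega_i$, and the sum of
$|Q-\bar Q|(x_u,x_v)$ over $u\ne v\in U$ is at most $\eta\beta n^2/2$. By
Lemma~\ref{lem:basic}(a), every $T\subseteq U$ with $|T|>\beta n$ then satisfies
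\[
  2Q(T)\le(1+o(1))\phi(f)n|T|+\eta\beta n^2/2\le(\phi(f)+\eta)n|T|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphon}(i)]
Fix $\eps>0$ and take $\delta$ from Proposition~\ref{prop:cover}. Write
$1=f_1+\dots+f_t$ with $\sum_s\phi(f_s)\le\Phi(1)+\eps$. Partition $[n]$ into
$U_1,\dots,U_t$ by placing $u$ in $U_s$ with probability $f_s(x_u)$. Put
$D_s=(\phi(f_s)+\eps/t)d$. Given the points, $G$ has the law of $G(q)$ with
$q_{uv}=\rho Q_{uv}$. Let $r_u$ and $r$ be as in Lemma~\ref{lem:clean}, for the
whole graph $G$. The following statements hold w.h.p.
\begin{itemize}
\item We have $\mad_q(U_s)\le D_s$ for all $s$, by Lemma~\ref{lem:sample}.
\item We have $\mad_{q^+}(U_s)\le\delta^2D_s$, where $q^+$ is defined using
$D_s$. Indeed, the threshold $\theta=\delta\ln D_s/\rho$ tends to infinity, so
$\sum_{u\ne v}Q_{uv}^2\one[Q_{uv}>\theta]$ has expectation $o(n^2)$. Now use
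Markov's inequality and Lemma~\ref{lem:basic}(b).
\item We have $r\le\rho^2\sum_{u\ne v}Q_{uv}^2=O(d^2)$.
\end{itemize}
Condition on points and a partition with these properties. List each $U_s$ in
decreasing order of $r_u$ and apply Proposition~\ref{prop:cover} with $D_s$.
Outside the union $X$ of the resulting sets $X_s$, we need at most
\[
  (1+\eps)(\Phi(1)+2\eps+o(1))\frac{d}{2\ln d}
\]
colors.

On $U_s$, the function $u\mapsto r_u$ is a nonnegative combination of indicators
of initial segments. Therefore $\E\sum_{u\in X_s}r_u\le D_s^{-\delta}r$, and
w.h.p.\ $\sum_{u\in X}r_u\le d^{2-\delta/2}$. By Lemma~\ref{lem:clean} with
$h=\lceil12d^{1-\delta/4}\rceil$, w.h.p.\ $\chi(G[X])\le2h=o(d/\ln d)$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:block}]
Fix $\eps>0$ and assume the conclusion of Lemma~\ref{lem:thick}. Consider a
proper coloring with $N$ colors; we may assume that $N\le D/\ln D$. From each
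color class, remove its intersection with $V_i$ whenever this has fewer than
$n_i/D$ vertices. The classes now have thick types, and the type $\bz$ of the set
of all removed vertices satisfies $\bz\le\bn/\ln D$. By
Lemma~\ref{lem:basic}(a),
\[
  D=\Phi(\bn)\le N(2+\eps)\ln D+\Phi(\bz)\le N(2+\eps)\ln D+\frac{D}{\ln D}.
\]
Thus $N\ge(1-o(1))D/((2+\eps)\ln D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphon}(ii)]
Fix $\eps>0$ and take $w$ from Lemma~\ref{lem:dual}. Sum the inequality of that
lemma over the classes of an optimal coloring. By the law of large numbers,
w.h.p.
\[
  \chi(G)(2+\eps)\ln d\ge\rho\sum_{u\in[n]}w(x_u)\ge(\Phi(1)-2\eps)d.
\]
Together with part (i), this proves the theorem.
\end{proof}

\section{Special Cases}\label{sec:special}

\subsection{Sparse graphs and the Chung--Lu model}

Let $W$ be any graphon, and let $\rho\to0$ with $d=\rho n\to\infty$. We have
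$1-e^{-\rho W}\le\rho W\le1-e^{-\rho'W}$ for some $\rho'=(1+o(1))\rho$. So
Theorem~\ref{thm:graphon} and a monotone coupling give w.h.p.
\[
  \chi(\GG(n,\rho W))=(\Phi(1)+o(1))\frac{d}{2\ln d},
\]
where $\Phi$ is computed for the kernel $W$.

Next let $Q(x,y)=\psi(x)\psi(y)$ with $0\le\psi\in L^2$. The sets $\{\psi\le j\}$
satisfy the condition in Theorem~\ref{thm:graphon}(ii). If $1=\sum f_s$, then
Cauchy--Schwarz gives, for every $I$,
\[
  \sum_s\phi(f_s)\ge\sum_s\frac{(\int_I\psi f_s\,d\nu)^2}{\int_I f_s\,d\nu}
  \ge\frac{(\int_I\psi\,d\nu)^2}{\nu(I)}.
\]
Hence $\Phi(1)=\phi(1)=\sup_I(\int_I\psi\,d\nu)^2/\nu(I)$. Isaev and
Kang~\cite{IK1} obtained this formula for the Chung--Lu model with bounded
weights and $n^{-1/4+\eps}\le\rho\ll1$. With edge probabilities
$1-e^{-\rho\psi(x)\psi(y)}$, it thus holds in the whole range of
Theorem~\ref{thm:graphon} and for all weights with finite second moment,
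including power laws.

\subsection{Many parts and very dense parts}\label{sec:sharp}

The formula in Theorem~\ref{thm:block} has no content for bounded $D$. For the
other two hypotheses, fix an arbitrarily small $\gamma\in(0,1)$ with
$2/\gamma\notin\mathbb N$.

Take $k=\lfloor n^\gamma\rfloor$ nearly equal parts, with $p_{ii}=1/2$ and
$p_{ij}=1$ for $i\ne j$. Then $D=n\ln2$. Every independent set lies in one part,
so by the first moment method w.h.p.\ all of them have size at most
$(2+o(1))\log_2(n/k)$. Thus $\chi\ge(1-o(1))D/(2(1-\gamma)\ln D)$.

Now take $k=1$ and $1-p=n^{-\gamma}$, so that $D/(2\ln D)=(1+o(1))\gamma n/2$.
The expected number of independent sets of size $\lfloor2/\gamma\rfloor+1$ is
$o(n)$. Hence w.h.p.\ $\chi\ge(1-o(1))n/\lfloor2/\gamma\rfloor$, which is larger
by a constant factor. This example also shows that $\rho=o(\ln n)$ is needed in
Theorem~\ref{thm:graphon}.

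\subsection{Unbounded kernels}

The first counterexample uses positive semidefinite perturbations of a constant
kernel. These cannot decrease $\Phi$. In a sample of suitable size, however, they
act like independent noise, and such noise makes independent sets more likely.

\begin{proof}[Proof of Theorem~\ref{thm:counter}(a)]
We shall choose integers $N_j\ge10^4\cdot4^j$ and $\ell_j\ge1$. Let
$\Omega=\prod_{j\ge1}([N_j]\times\{-1,1\}^{\ell_j})$, with the product of the
uniform measures. For $x=(a_j,\xi_j)_j$ and $y=(a'_j,\xi'_j)_j$, put
\[
  R_j(x,y)=\one[a_j=a'_j]\frac{\langle\xi_j,\xi'_j\rangle}{\sqrt{\ell_j}},
  \qquad
  Q_m=\max\Big\{1,\ 5+5\sum_{j\le m}R_j\Big\},\qquad W_m=1-e^{-Q_m}.
\]
For almost all $(x,y)$, only finitely many $R_j$ are nonzero. So
$Q=\lim_m Q_m$ and $W=1-e^{-Q}$ are defined almost everywhere. Under $\nu^2$ the
$R_j$ are independent, with $\|R_j\|_2=N_j^{-1/2}$ and
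$\E e^{sR_j}\le1+e^{s^2/2}/N_j$. By Fatou's lemma, $e^Q=1/(1-W)$ lies in every
$L^p$ with $p<\infty$. The essential infimum of $W$ lies in $[1-1/e,1)$, and
$1\le\Phi(1)\le\|Q\|_2<\infty$.

We need two observations. First, every $R_j$ is positive semidefinite. Hence
$Q_m[f]\ge5\|f\|^2$ for all $f\ge0$, and so $\Phi(1)\ge5$ for the kernel $Q_m$.
As $Q_m$ is bounded, Theorem~\ref{thm:graphon} shows that w.h.p.
\begin{equation}\label{eq:high}
  \chi(\GG(n,W_m))\ge\frac{4n}{2\ln n}.
\end{equation}

Second, fix $n$, $N_1,\dots,N_m$ and $\ell_1,\dots,\ell_{m-1}$, and let
$\ell_m\to\infty$. Consider the $\binom n2$ normalized inner products between the
vectors $\xi_m$ of the $n$ sample points. They form a normalized sum of
independent, identically distributed vectors with mean zero and identity
covariance. By the central limit theorem, they converge jointly in law to
independent standard normal variables. Therefore the law of $\GG(n,W_m)$
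converges to that of $\GG(n,1-e^{-Q'_m})$, where
\[
  e^{-Q'_m(x,y)}=\E_Z\exp\Big(-\max\Big\{1,\ 5+5\sum_{j<m}R_j(x,y)
  +5Z\,\one[a_m=a'_m]\Big\}\Big)
\]
and $Z$ is standard normal. The kernel $Q'_m$ is bounded and does not involve
$\ell_m$. If $a_m=a'_m$, then restricting to the event $Z\le-1$ gives
\[
  Q'_m\le1-\ln\Pr[Z\le-1]+5\sum_{j<m}|R_j|\le2.85+5\sum_{j<m}|R_j|.
\]
Split the function $1$ into the indicators of the $N_m$ sets on which $a_m$ is
constant. By Lemma~\ref{lem:basic}(b), the kernel $Q'_m$ has
$\Phi(1)\le2.85+5\sum_j N_j^{-1/2}\le2.9$. So by Theorem~\ref{thm:graphon},
w.h.p.
\begin{equation}\label{eq:low}
  \chi(\GG(n,1-e^{-Q'_m}))\le\frac{3n}{2\ln n}.
\end{equation}

We now choose the parameters recursively, starting from $n'_0=1$. For $m\ge1$, do
the following in order.
\begin{enumerate}[(1)]
\item Put $N_m=10^4\cdot4^m(n'_{m-1})^2$.
\item Choose $n_m>n'_{m-1}$ such that \eqref{eq:low} holds for $n=n_m$ with
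probability greater than $1-2^{-m}$.
\item Choose $\ell_m$ so large that the same is true with $\GG(n_m,W_m)$ in place
of $\GG(n_m,1-e^{-Q'_m})$.
\item Choose $n'_m>n_m$ such that \eqref{eq:high} holds for $n=n'_m$ with
probability greater than $1-2^{-m}$.
\end{enumerate}
For $n\le n'_m$, the natural coupling makes $\GG(n,W)$ and $\GG(n,W_m)$ equal
unless two points share a label $a_j$ with $j>m$. This has probability at most
$n^2\sum_{j>m}1/N_j\le2^{-m}$. Consequently $\chi(\GG(n,W))\ln n/n$ is w.h.p.\ at
most $3/2$ along $(n_m)$, and w.h.p.\ at least $2$ along $(n'_m)$.

By the vertex exposure argument of Shamir and Spencer~\cite{SS}, the chromatic
number is w.h.p.\ within $n^{2/3}$ of its mean. So the normalized expectation
does not converge either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(b)]
Partition $\Omega=[0,1]$ into sets $A_j$ of measure $2^{-j}$, $j\ge1$, and put
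\[
  Q=1+\sum_{j\ge1}2^{j+1}\one_{A_j\times A_j},\qquad W=1-e^{-Q}.
\]
Then $Q\in L^p$ for all $p<2$, and $Q$ is bounded on each $A_j\times A_j$. For
every $I$ we have
$Q[\one_I]=\nu(I)^2+\sum_j2^{j+1}\nu(I\cap A_j)^2\le3\nu(I)$. Thus
$1\le\Phi(1)\le3$.

Let $n=\lfloor\exp(2^{j+1})\rfloor$ with $j\to\infty$. W.h.p.\ the number of
points in $A_j$ is $(1+o(1))2^{-j}n=(2+o(1))n/\ln n$. The expected number of
non-adjacent pairs among them is at most $(2^{-j}n)^2/n=o(2^{-j}n)$. Deleting one
vertex from each such pair leaves a clique. So w.h.p.\
$\chi(\GG(n,W))\ge(4-o(1))\,n/(2\ln n)$ along this sequence, which exceeds the
value in \eqref{eq:conj} by a constant factor.
\end{proof}

\end{document}
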